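\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sol}{\operatorname{Solid}}
\newcommand{\Hc}{H_{\mathrm{cont}}}
\newcommand{\solid}{\square}

\title{Solid and Continuous Group Cohomology:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
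A theorem stated by Brink identifies, for a large class of topological groups $G$, continuous cohomology with solid coefficients with $\Ext^*(\Z,-)$ in solid $\Z[G]$-modules. We show that this statement is false: it fails in degree two for the dyadic solenoid with integer coefficients. We then give a short proof of two corrected forms. For all of the original groups and coefficients, the statement holds once $\Z[G]$ is replaced by $\Z[\pi_0G]$. It holds unchanged under an extra hypothesis, whose main part is that certain compact spaces have free first cohomology. The argument stays within abelian categories and rests on N\"obeling's theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The continuous cohomology of a topological group $G$ is defined by an explicit cochain complex, and one would like to know when it is a derived functor. The condensed mathematics of Clausen and Scholze \cite{Sch19} supplies a candidate. Call a continuous $G$-module $M$ \emph{solid} if its associated condensed abelian group is solid. Such a module is an object of the abelian category $\Sol(\Z[G])$ of solid abelian groups with a condensed $G$-action, and one can ask whether
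\begin{equation}\tag{$*$}\label{star}
\Hc^*(G,M)\cong \Ext^*_{\Sol(\Z[G])}(\Z,M).
\end{equation}
The result announced in the abstract of \cite{Bri25} answers this question. It is the second theorem of the introduction there, and is stated in full in \S3.5.2. It asserts \eqref{star} for all solid continuous $G$-modules whenever $G$ is a finite product of groups, each of which is
\begin{enumerate}[label=(\roman*)]
\item homotopy equivalent to a coproduct of compact Hausdorff spaces, or
\item homotopy equivalent to a locally contractible space, or
\item locally connected and locally compact Hausdorff.
\end{enumerate}
We call such a product \emph{admissible}. The purpose of this article is to give a simple proof of this comparison, to the extent that it is true.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

The comparison cannot be proved at its stated strength, because it fails for types (i) and (iii).

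\begin{thmintro}[Examples \ref{solenoid} and \ref{locallyconnected}]\label{thmcounter}
The solenoid $\Sigma=(\R\times\Z_2)/\Z$ is compact, hence of type \textup{(i)}, and
\[
\Hc^2(\Sigma,\Z)=0,\qquad \Ext^2_{\Sol(\Z[\Sigma])}(\Z,\Z)\neq0.
\]
There is also a compact, locally connected group for which \eqref{star} fails.
\end{thmintro}

We prove the following in its place. Write $\pi_0G$ for the group of connected components, with the quotient topology.

\begin{thmintro}[Section \ref{sec:comparison}]\label{thmmain}
Suppose that $G$ is admissible and $M$ is a solid continuous $G$-module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The action on $M$ factors through $\pi_0G$, and naturally in $M$,
\[
\Hc^*(G,M)\cong\Ext^*_{\Sol(\Z[\pi_0G])}(\Z,M).
\]
\item Suppose also that in the factors of type \textup{(i)} the compact spaces $K$ can be chosen with $H^1(K,\Z)$ free, and that the factors of type \textup{(iii)} are metrizable. Then \eqref{star} holds, naturally in $M$.
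\end{enumerate}
\end{thmintro}

Part (a) realizes continuous cohomology as a derived functor for every group and every module in the original statement. Part (b) is the original statement for all groups of type (ii), locally profinite groups, tori of any dimension, metrizable groups of type (iii), and finite products of these.

Under the hypothesis of (b) we show more generally that cochains compute $\Ext^*(\Z,M)$ for every object $M$ of $\Sol(\Z[G])$. In this form the freeness condition is sharp for connected compact abelian groups.

\begin{thmintro}[Proposition \ref{sharp}]\label{thmsharp}
Suppose that $G$ is a connected compact abelian group. Cochains compute $\Ext^*_{\Sol(\Z[G])}(\Z,M)$ for all $M\in\Sol(\Z[G])$ if and only if $H^1(G,\Z)$ is free.
\end{thmintro}

We do not claim that the hypothesis of (b) is necessary for every admissible group.

\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}

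By the definition of solidity, the sections of a solid group $M$ over a profinite set $S$ are an additive functor of the free abelian group $\cC(S,\Z)$. If $S$ covers a compact Hausdorff space $K$ with $H^1(K,\Z)$ free, then the sequence
\[
0\to\cC(\pi_0K,\Z)\to\cC(S,\Z)\to\cC(S\times_KS,\Z)
\]
splits. Additive functors preserve split sequences, so $M(K)=M(\pi_0K)$. The case $K=[0,1]$ is homotopy invariance. If $M$ is a topological group, an argument with chains of points gives the same conclusion without freeness. In Section \ref{sec:maps} we deduce that $G$ and $\pi_0G$ have the same cochains.

In Section \ref{sec:cohomology} we solidify the bar resolution, which stays exact because it is contractible. This proves Theorem \ref{thmmain}. The counterexamples follow in Section \ref{sec:counter}. They come from nonzero homomorphisms of a connected group to a solid one, such as $\Sigma\to\Z_2/\Z$.

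\paragraph*{Notation and conventions}
We treat both settings of \cite{Bri25} at once. Let $\kappa$ be an uncountable cardinal or $\infty$. All compact Hausdorff spaces have weight $<\kappa$. This includes profinite sets, the spaces in (i) and the compact neighbourhoods in (iii). Index sets $I,J$ have cardinality $<\kappa$. Condensed sets are sheaves on profinite sets. For $\kappa=\infty$ they are those of \cite{Sch19}, and topological groups are then assumed Hausdorff.

We use one symbol for a space and its condensed set. For a condensed set $X$ and a condensed abelian group $M$, let $M(X)$ be the group of maps $X\to M$, and let $M^X$ be the condensed group $S\mapsto M(X\times S)$. A map is \emph{constant} if it factors through the point. We write $\cC(X,M)$ for continuous maps. If $X$ and $M$ are topological, then $M(X)\supseteq\cC(X,M)$ is the group of $k$-continuous, respectively $\kappa$-continuous, maps of \cite{Bri25}. The proof of Theorem \ref{thmmain} shows that these give the same cochains.

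We write $H^1(K,\Z)$ for sheaf cohomology and $\T=\R/\Z$. If $K$ is compact Hausdorff, then $\pi_0K$ is profinite, and there is a surjection $S\to K$ from a profinite set. Any such surjection is an epimorphism of condensed sets, so
\begin{equation}\label{descent}
M(K)=\ker\bigl(M(S)\to M(S\times_KS)\bigr).
\end{equation}

\paragraph*{Relation to other work}
For locally profinite groups, \eqref{star} and the use of the solidified bar resolution are due to Ansch\"utz and Le Bras \cite{ALB20}; see also \cite{Tan24}. The plan of passing to $\pi_0G$ by homotopy invariance and a computation for compact spaces is Brink's. Theorem \ref{thmmain}(a) is implicit in \cite[\S3.5.2]{Bri25}, but is derived there from an incorrect computation (Remark \ref{error}). Brink's argument uses derived solidification, the solid tensor product, and a comparison of condensed and sheaf cohomology through the gros topos. The splitting above replaces these tools, and we use no result of \cite{Bri25}. Theorem \ref{thmcounter} also answers the question raised in \cite[\S3.5.2]{Bri25} of whether \eqref{star} can fail for a Hausdorff group.

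From the theory of solid groups we need only the formal properties in Proposition \ref{basics}, due to Clausen and Scholze. Their extension to arbitrary cardinals $\kappa$ is a result of \cite{Bri25}, so we give an independent elementary proof in the appendix. Dualizing complexes of the groups $\cC(S,\Z)$ is a device from \cite[Lecture V]{Sch19}. The description of solid groups as additive functors on free abelian groups is Clausen's \cite{nLab}. The group $\Z_2/\Z$ is classically the reduced Steenrod homology of the solenoid in degree zero; cf.\ \cite{EM42}.

\section{Maps into solid abelian groups}\label{sec:maps}

After recalling solidity, we compute $M(X)$ for solid $M$, first when $X$ is compact and then when $X$ is a power of an admissible group.

\subsection{Solid abelian groups}

For a free abelian group $A=\Z^{(I)}$, let $A^\vee=\Hom(A,\Z)=\Z^I$ with the product topology. N\"obeling's theorem says that $\cC(S,\Z)$ is free for every profinite set $S$ (\cite{Nob68}, \cite[Theorem 5.4]{Sch19}). Put $\Z[S]^\solid=\cC(S,\Z)^\vee$, and let $\delta\colon S\to\Z[S]^\solid$ send a point to its Dirac measure. A condensed abelian group $M$ is \emph{solid} if $\delta^*\colon\Hom(\Z[S]^\solid,M)\to M(S)$ is bijective for all profinite $S$. In terms of the additive functor $F_M(A)=\Hom(A^\vee,M)$, this reads
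\begin{equation}\label{functor}
M(S)=F_M(\cC(S,\Z)),\qquad\text{naturally in }S.
\end{equation}

\begin{proposition}[Clausen--Scholze]\label{basics}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Solid groups are closed under limits and colimits of condensed abelian groups. In particular they form an abelian category $\Sol$. Its inclusion has a left adjoint $N\mapsto N^\solid$.
\item The groups $\Z^I$ are solid and projective in $\Sol$.
\item If $M$ is solid, so is $M^X$ for every condensed set $X$.
\end{enumerate}
\end{proposition}

For $\kappa=\infty$, parts (i) and (ii) are \cite[Theorem 5.8]{Sch19}, and (iii) follows from \cite[Theorem 6.2]{Sch19} as in \cite[\S1.1]{CK26}. For cardinals $\kappa$, see the appendix.

Call a solid group \emph{topological} if it comes from a topological abelian group. This class is also stable under $M\mapsto M^X$. Indeed, write $X$ as a colimit of profinite sets $S$. Then $M^X$ comes from the limit of the groups $\cC(S,M)$ with their compact-open topologies.

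\subsection{Compact Hausdorff spaces}

Call an exact sequence $0\to A\to B\to C$ of free abelian groups \emph{split} if the image of $B$ is a direct summand of $C$. It then has the form $0\to A\to A\oplus B'\to B'\oplus C'$, so every additive functor keeps it exact.

\begin{lemma}\label{split}
Suppose that $p\colon S\to K$ is a surjection from a profinite set to a compact Hausdorff space, and that $H^1(K,\Z)$ is free. Then
\[
0\to\cC(K,\Z)\to\cC(S,\Z)\xrightarrow{\,d\,}\cC(S\times_KS,\Z),\qquad (db)(s,t)=b(t)-b(s),
\]
is split exact.
\end{lemma}

\begin{proof}
The sequence is exact because $p$ is a quotient map. Let $C^0\to C^1\to C^2$ be the \v{C}ech complex of $p$ with integer coefficients, and let $B^1\subseteq Z^1\subseteq C^1$ be the coboundaries and cocycles. Each $C^n$ is free by N\"obeling's theorem.

A cocycle $c\in Z^1$ is a coboundary locally on $K$. To see this, let $x=p(s_0)$, and extend the function $c(s_0,-)$ from the fibre $p^{-1}(x)$ to some $b\in\cC(S,\Z)$. The support of $c-db$ is compact and its image in $K$ misses $x$. So $c=db$ over a neighbourhood of $x$.

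The local solutions of $db=c$ therefore form a $\Z$-torsor on $K$. Its class is additive in $c$, and vanishes exactly when $c\in B^1$. Hence $Z^1/B^1$ embeds in $H^1(K,\Z)$ and is free. The group $C^1/Z^1$ embeds in $C^2$ and is free too. Thus $C^1/B^1$ is free, and $B^1$ is a summand of $C^1$.
\end{proof}

\begin{cor}\label{compact}
Suppose that $M$ is solid.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K$ is compact Hausdorff and $H^1(K,\Z)$ is free, then $M(\pi_0K)\to M(K)$ is bijective.
\item Homotopic maps of spaces $X\to Y$ induce the same map $M(Y)\to M(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), note that $\cC(K,\Z)=\cC(\pi_0K,\Z)$, apply $F_M$ to Lemma \ref{split}, and use \eqref{descent} and \eqref{functor}. For (ii), apply (i) to $[0,1]$ and the solid group $M^X$. This gives $M(X\times[0,1])=M(X)$.
\end{proof}

For topological $M$, freeness is not needed. We use a special case of a theorem of Noble \cite{Nob70}, and include its proof.

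\begin{lemma}\label{noble}
Suppose that $M$ is a topological abelian group. Every homomorphism of condensed groups $\varphi\colon\Z^I\to M$ is continuous.
\end{lemma}

\begin{proof}
Compact subsets of $\Z^I$ are profinite, so $\varphi$ is continuous on them. Suppose that $\varphi$ is not continuous. Then there is a closed neighbourhood $U$ of $0\in M$ such that, for each finite $J\subseteq I$, some $z$ vanishing on $J$ has $\varphi(z)\notin U$. This $z$ is the limit of its finite truncations within the compact set $\prod_i\{0,z_i\}$, so we may take it to have finite support. Recursively we find $z^{(1)},z^{(2)},\dots$ with disjoint finite supports and $\varphi(z^{(n)})\notin U$. But $z^{(n)}\to0$, which contradicts continuity on the compact set $\{0,z^{(1)},z^{(2)},\dots\}$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that $M$ is a topological solid group and $K$ is compact Hausdorff. Then $M(\pi_0K)\to M(K)$ is bijective.
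\end{lemma}

\begin{proof}
First, $M$ is Hausdorff. An element in the closure of $0$ is joined to $0$ by a path, and paths in $M$ are constant by Corollary \ref{compact}.

It suffices to show that a continuous map $f\colon K\to M$ is constant when $K$ is connected. Choose a surjection $p\colon S\to K$ from a profinite set, and extend $fp$ to $\varphi\colon\Z[S]^\solid\to M$. Let $U$ be a neighbourhood of $0\in M$. By Lemma \ref{noble}, there is a finite clopen partition of $S$ such that $\varphi(\mu)\in U$ whenever $\mu$ gives mass zero to each piece.

The images of the pieces form a finite closed cover of the connected space $K$. So for $x,y\in K$ there are $s_1,t_1,\dots,s_n,t_n\in S$, with $s_j$ and $t_j$ in the same piece, such that
\[
p(s_1)=x,\qquad p(t_j)=p(s_{j+1}),\qquad p(t_n)=y.
\]
Then $f(x)-f(y)=\varphi\bigl(\sum_j(\delta_{s_j}-\delta_{t_j})\bigr)\in U$. Since $U$ was arbitrary, $f(x)=f(y)$.
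\end{proof}

\subsection{Admissible groups}

\begin{proposition}\label{components}
Suppose that $G$ is admissible and let $Q=\pi_0G$. Then $Q$ is a coproduct of profinite sets, and
\[
M(Q^n)\to M(G^n)
\]
is bijective for all $n\ge0$ and all topological solid groups $M$. Under the hypothesis of Theorem \textup{\ref{thmmain}(b)}, it is bijective for all solid groups $M$.
\end{proposition}

\begin{proof}
Both classes of coefficients are stable under $M\mapsto M^X$. So if $X\to P$ and $X'\to P'$ induce bijections for all $M$ in one of the classes, then so does their product:
\[
M(P\times P')=M^{P'}(P)=M^{P'}(X)=M^{X}(P')=M^X(X')=M(X\times X').
\]
Also, $\pi_0$ preserves finite products of topological groups, because quotient homomorphisms are open. We may therefore assume that $n=1$ and that $G$ has a single factor.

If $G$ is of type (i), Corollary \ref{compact}(ii) lets us replace the space $G$ by a coproduct $\bigsqcup_jK_j$ of compact Hausdorff spaces. Then $Q=\bigsqcup_j\pi_0K_j$, and we apply Lemma \ref{chain} or Corollary \ref{compact}(i) to each $K_j$.

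For types (ii) and (iii) we claim that every point has a neighbourhood $U$, contained in one component, on which every $f\in M(G)$ is constant. This suffices. Indeed, $Q$ is then discrete, and the values of $f$ at points define an element of $M(Q)=\prod_QM(*)$. Its pullback agrees with $f$ on each $U$, hence on $G$, and it is clearly the only element with this property.

\emph{Type \textup{(ii)}.} Let $h\colon G\to L$ be a homotopy equivalence with $L$ locally contractible. Take $U=h^{-1}(V)$, where $V$ is a neighbourhood whose inclusion in $L$ is nullhomotopic. Then $U\subseteq G$ is nullhomotopic, and Corollary \ref{compact}(ii) applies.

\emph{Type \textup{(iii)}, $M$ topological.} Take a compact connected neighbourhood $U$ and use Lemma \ref{chain}.

\emph{Type \textup{(iii)}, $G$ metrizable.} A locally connected, completely metrizable space such as $G$ is locally path-connected \cite[\S50]{Kur68}. Take a compact neighbourhood $U$ inside one path component, and a surjection $c\colon C\to U$ from the Cantor set $C\subseteq[0,1]$. By compactness, sufficiently close points of $U$ are joined by uniformly small paths in $G$. So, as in the Hahn--Mazurkiewicz theorem, we can fill the gaps of $C$ with paths whose diameters tend to zero. This extends $c$ to a path $[0,1]\to G$. By Corollary \ref{compact}, $fc$ is constant. Since $c$ is an epimorphism, $f|_U$ is constant.
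\end{proof}

\section{Group cohomology}\label{sec:cohomology}

We now prove the comparison theorem and then show what goes wrong without its hypothesis. For a condensed group $\Gamma$ and a $\Gamma$-module $M$, let $M(\Gamma^\bullet)$ be the complex of inhomogeneous cochains.

\subsection{Solid and continuous group cohomology}\label{sec:comparison}

\begin{lemma}\label{bar}
Suppose that $\Gamma$ is a condensed group such that $M\mapsto M(\Gamma^n)$ is exact on $\Sol$ for all $n\geq0$. Then, naturally in $M\in\Sol(\Z[\Gamma])$,
\[
\Ext^*_{\Sol(\Z[\Gamma])}(\Z,M)\cong H^*(M(\Gamma^\bullet)).
\]
\end{lemma}

\begin{proof}
Let $N$ be a condensed $\Gamma$-module. Its action gives a map $N\to(N^\solid)^\Gamma$. The target is solid, so this map extends uniquely to $N^\solid$. Uniqueness of such extensions shows that this is an action on $N^\solid$, and that $\Hom_\Gamma(N^\solid,M)=\Hom_\Gamma(N,M)$ for $M\in\Sol(\Z[\Gamma])$.

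Apply this to the bar resolution $B_n=\Z[\Gamma^{n+1}]$ of $\Z$. As a complex of condensed abelian groups, $B_\bullet\to\Z$ is contracted by $(g_0,\dots,g_n)\mapsto(1,g_0,\dots,g_n)$. Solidification is additive, so $B_\bullet^\solid\to\Z$ is still a resolution. Finally,
\[
\Hom_\Gamma(B_n^\solid,M)=\Hom_\Gamma(B_n,M)=M(\Gamma^n).
\]
This is exact in $M$, so the resolution is projective, and it yields the complex $M(\Gamma^\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $Q=\pi_0G$. By Proposition \ref{components}, $Q^n$ is a coproduct of profinite sets $S_j$. The functor
\[
N\mapsto N(Q^n)=\prod_j\Hom(\Z[S_j]^\solid,N)
\]
is exact on $\Sol$ by Proposition \ref{basics}(ii). So Lemma \ref{bar} applies to $Q$.

Let $M$ be a solid continuous $G$-module. By Proposition \ref{components}, the composite
\[
M(Q^n)=\cC(Q^n,M)\to\cC(G^n,M)\subseteq M(G^n)
\]
is bijective, so all these groups agree. In particular the orbit maps $g\mapsto gm$ factor through $Q$. The resulting action of $Q$ is continuous, since $G\times M\to Q\times M$ is an open surjection. Now Lemma \ref{bar} for $Q$ gives (a).

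Under the hypothesis of (b), $N(G^n)=N(Q^n)$ for all solid $N$. So Lemma \ref{bar} applies to $G$ itself. Hence cochains compute $\Ext^*(\Z,-)$ on all of $\Sol(\Z[G])$, and (b) follows.
\end{proof}

\begin{rem}
Structure theory, which we have not used, shows that every locally compact group is of type (i). Such a group has an open almost connected subgroup, and this is homeomorphic to the product of a compact space and some $\R^n$; see \cite{HM11}. So (a) holds for all locally compact groups. For the same reason, (b) also covers a non-metrizable factor of type (iii) whose identity component has free $H^1(-,\Z)$.
\end{rem}

\subsection{Counterexamples}\label{sec:counter}

\begin{lemma}\label{obstruction}
Suppose that $G$ is a connected compact group and $0\to N\to P\to E\to0$ is exact in $\Sol$, with $P$ a totally disconnected topological group. Let $G$ act trivially on all three groups. Then $H^2(N(G^\bullet))=0$, while there is an injection
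\[
\Hom(G,E)\hookrightarrow\Ext^2_{\Sol(\Z[G])}(\Z,N).
\]
Here $\Hom$ denotes homomorphisms of condensed groups.
\end{lemma}

\begin{proof}
Every map $G^n\to P$ is constant, hence so is every map $G^n\to N$. Thus $N(G^\bullet)$ is the complex $N(*)\xrightarrow{0}N(*)\xrightarrow{1}N(*)\xrightarrow{0}\cdots$, and its $H^2$ vanishes.

Let $L$ be a solid group with trivial action. An extension of $\Z$ by $L$ splits as an extension of condensed groups, because every cover of the point has a section. The action on it is then $g(l,n)=(l+n\varphi(g),n)$ for a unique homomorphism $\varphi\colon G\to L$. So $\Ext^1_{\Sol(\Z[G])}(\Z,L)=\Hom(G,L)$, naturally in $L$. The long exact sequence of $\Ext$ therefore contains
\[
0=\Hom(G,P)\to\Hom(G,E)\to\Ext^2_{\Sol(\Z[G])}(\Z,N).\qedhere
\]
\end{proof}

\begin{ex}[The solenoid]\label{solenoid}
Let $\Sigma=(\R\times\Z_2)/\Z$, where $\Z_2$ is the group of $2$-adic integers and $\Z$ is embedded diagonally. This is a compact metrizable abelian group. It is connected because the image of $\R$ is dense.

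By Proposition \ref{basics}, $\Z_2=\lim\Z/2^n$ is solid, and so is the condensed cokernel $E=\Z_2/\Z$. The map $\R\times\Z_2\to\Sigma$ has local sections, so $\Sigma$ is also the quotient of $\R\times\Z_2$ by $\Z$ in condensed groups. The second projection therefore induces an epimorphism $\Sigma\to E$. It is nonzero, since $E(*)=\Z_2/\Z\neq0$. Lemma \ref{obstruction} for $0\to\Z\to\Z_2\to E\to0$ gives
\[
\Hc^2(\Sigma,\Z)=0\qquad\text{and}\qquad\Ext^2_{\Sol(\Z[\Sigma])}(\Z,\Z)\ne0 .
\]
This holds for every $\kappa$.
\end{ex}

\begin{rem}\label{error}
The error in \cite{Bri25} is the assertion in \S2.8.1 that $\Z[K]^\solid\cong\Z[\pi_0K]^\solid$ for every compact Hausdorff space $K$. This is Corollary \ref{compact}(i) without its hypothesis, and the map $\Sigma\to\Z_2/\Z$ contradicts it. The assertion is obtained there by taking the degree zero part of $R\underline{\Hom}(R\Gamma(K,\Z),\Z)$. That step omits the term $\underline{\Ext}^1(H^1(K,\Z),\Z)$.
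\end{rem}

For a connected compact abelian group $G$, the group $H^1(G,\Z)$ is isomorphic to the character group \cite[Chapter 8]{HM}. So Theorem \ref{thmsharp} follows from the proof of Theorem \ref{thmmain}(b) together with the next proposition.

\begin{proposition}\label{sharp}
Suppose that $G$ is a connected compact abelian group whose character group $A$ is not free. Then there is a solid group $N$, with trivial action, such that
\[
H^2(N(G^\bullet))=0\qquad\text{and}\qquad\Ext^2_{\Sol(\Z[G])}(\Z,N)\neq0.
\]
If $\Hom(A,\Z)=0$, one can take $N$ to be a topological group of the form $\Z^I$.
\end{proposition}

\begin{proof}
Choose a resolution $0\to\Z^{(J)}\to\Z^{(I)}\to A\to0$. Let $u\colon\Z^I\to\Z^J$ be the dual map, with image $N$ and cokernel $E$ in $\Sol$. By Pontryagin duality, $G=\ker(\T^I\to\T^J)$.

The sequence $0\to\Z^I\to\R^I\to\T^I\to0$ of condensed groups is exact, because the compact space $[0,1]^I$ surjects onto $\T^I$. The same holds for $J$. The map $\R^I\to\R^J$ has a continuous section, since it is dual to an injective linear map. The snake lemma therefore gives an epimorphism $G\to E$.

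Suppose that $E=0$. Then $u$ has a section, because $\Z^J$ is projective. By Lemma \ref{noble} this section is continuous, so it is dual to a retraction $\Z^{(I)}\to\Z^{(J)}$. This would make $A$ free. Hence $E\ne0$. (This step is Clausen and Scholze's condensed Whitehead theorem; see \cite{BLS23}.)

Now apply Lemma \ref{obstruction} to $0\to N\to\Z^J\to E\to0$. If $\Hom(A,\Z)=0$, then $u$ is injective and $N\cong\Z^I$.
\end{proof}

\begin{ex}[A locally connected group]\label{locallyconnected}
Suppose that $\kappa>2^{\aleph_1}$, for instance $\kappa=\infty$. Let $A\neq0$ be the quotient of the abstract group $\Z^{\omega_1}$ by the elements of countable support. We use three classical theorems.
\begin{enumerate}[label=(\arabic*)]
\item A homomorphism $\Z^{\omega_1}\to\Z$ that kills the elements of finite support is zero (\L o\'s; \cite[\S94]{Fuc}).
\item Countable subgroups of a product of copies of $\Z$ are free (Specker; \cite[\S19]{Fuc}).
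\item The dual of a torsion-free discrete abelian group whose finite rank subgroups are free is connected and locally connected (Pontryagin; \cite[Chapter 8]{HM}).
\end{enumerate}
By (1), $\Hom(A,\Z)=0$, so $A$ is not free. A countable subgroup $B\subseteq A$ is the image of a countable subgroup $B'\subseteq\Z^{\omega_1}$. Let $D$ be the union of those supports of elements of $B'$ that are countable. Then $D$ is countable, and restriction embeds $B$ in $\Z^{\omega_1\setminus D}$. By (2), $B$ is free.

By (3), the compact dual $G$ of $A$ is connected and of type (iii). Proposition \ref{sharp} shows that \eqref{star} fails for $G$ and a trivial continuous module $\Z^I$. This completes the proof of Theorem \ref{thmcounter}.
\end{ex}

\appendix
\section{Appendix}
\subsection{Solid abelian groups for an arbitrary cutoff cardinal}

Here $\kappa$ is an uncountable cardinal, and we prove Proposition \ref{basics}. From the main text we use only the definitions and Lemma \ref{split}, whose proof does not involve solid groups.

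For an additive functor $F$ from free abelian groups of rank $<\kappa$ to abelian groups, put
\[
M_F(S)=F(\cC(S,\Z)).
\]
Profinite sets have $H^1(-,\Z)=0$, so $M_F$ is a sheaf by additivity and Lemma \ref{split}. Recall that $A^\vee(S)=\Hom(A,\cC(S,\Z))$. An element $a\in F(A)$ therefore defines a homomorphism $\eta_a\colon A^\vee\to M_F$ by $\psi\mapsto F(\psi)(a)$.

\begin{lemma}\label{yoneda}
The map $F(A)\to\Hom(A^\vee,M_F)$, $a\mapsto\eta_a$, is bijective.
\end{lemma}

\begin{proof}
Write $A=\Z^{(I)}$. For a family $n=(n_i)_{i\in I}$ of positive integers, consider the profinite sets
\[
K_n=\prod_i\{0,\dots,n_i\}\subseteq\Z^I,\qquad L_n=\{(x,y)\in K_n^2: x+y\in K_n\}.
\]
We claim that the sequence
\begin{equation}\label{binomial}
0\to A\to\cC(K_n,\Z)\xrightarrow{\,\partial\,}\cC(L_n,\Z),\qquad(\partial f)(x,y)=f(x+y)-f(x)-f(y),
\end{equation}
is split exact, where the basis of $A$ maps to the coordinate functions.

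The functions $\binom xm=\prod_i\binom{x_i}{m_i}$, for finitely supported multi-indices $0\le m\le n$, form a basis of $\cC(K_n,\Z)$. Likewise the functions $\binom xk\binom yl$ with $k+l\le n$ form a basis of $\cC(L_n,\Z)$. In one coordinate this holds because the matrix of values is unitriangular, and the general case follows by taking tensor products. We have $\partial1=-1$, and for $m\ne0$ Vandermonde's identity gives
\[
\partial\binom xm=\sum_{\substack{k+l=m\\ k,l\neq0}}\binom xk\binom yl .
\]
So $\partial$ kills the coordinate functions. Up to sign, it sends the other basis elements to sums over nonempty, pairwise disjoint sets of basis elements. This proves the claim.

Let $\eta\colon\Z^I\to M_F$ be a homomorphism. Since $\eta$ is additive, $F(\partial)$ kills $\eta|_{K_n}\in F(\cC(K_n,\Z))$. Applying $F$ to \eqref{binomial}, we find a unique $a\in F(A)$ with $\eta|_{K_n}=\eta_a|_{K_n}$. The $K_n$ form a directed family, so by uniqueness $a$ does not depend on $n$. Any map from a profinite set to $\Z^I$ is the difference of its positive and negative parts, and each of these lands in some $K_n$. Hence $\eta=\eta_a$.
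\end{proof}

\begin{proof}[Proof of Proposition \ref{basics}]
For $A=\cC(S,\Z)$, the section $\delta\in A^\vee(S)$ is the identity of $A$, so $\delta^*\eta_a=a$. By Lemma \ref{yoneda}, every $M_F$ is therefore solid. Conversely, \eqref{functor} says that a solid group $M$ is naturally isomorphic to $M_{F_M}$.

A diagram of solid groups thus comes from a diagram of additive functors. Let $F$ be its objectwise limit or colimit. Then $M_F$ is the limit or colimit in presheaves, and it is a solid sheaf. This proves closure under limits and colimits.

The group $A^\vee$ is $M_F$ for $F=\Hom(A,-)$, so it is solid. If $M\to N$ is an epimorphism in $\Sol$ and $F=\operatorname{coker}(F_M\to F_N)$, then $M_F=0$. By Lemma \ref{yoneda}, $F(A)=0$, which says that $A^\vee$ is projective. This proves (ii).

To construct the left adjoint, present a condensed abelian group as the cokernel of a map between direct sums of groups $\Z[S]$, and replace each $\Z[S]$ by $\Z[S]^\solid$. This completes (i).

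Finally, $\cC(S\times S',\Z)=\cC(S,\Z)\otimes\cC(S',\Z)$. So $(M_F)^S$ is associated with the functor $F(\cC(S,\Z)\otimes-)$ and is solid. Each $(M_F)^X$ is a limit of such groups, which proves (iii).
\end{proof}

\end{document}
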